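\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[onehalfspacing]{setspace}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\id}{\mathds{1}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof of the duality between utility transforms and probability distortions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chambers, Liu and Wang proved that the probability distortions are exactly the distributional transforms that commute with all utility transforms, and vice versa. We give short, self-contained proofs of both statements at full strength. The original proof of the first statement applies an axiomatization of quantiles at every probability level and then reassembles a distortion function. Ours opens a gap in the input distribution and compares three values of a single distribution function. The second statement follows by testing against threshold distortions. The axiomatization of quantiles becomes a corollary, and the two known characterizations of rank-dependent utility transforms also receive short proofs.

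\medskip
\noindent\textbf{Key-words}: Distributional transforms, probability distortions, utility transforms, commutation, quantiles
\end{abstract}

\section{Introduction}

A distributional transform takes a probability distribution as input and returns another one. Two kinds underlie the standard models of choice under risk. A utility transform changes the outcomes and keeps their probabilities, as in the expected utility theory of \citet{vNM47}. A probability distortion changes the cumulative probabilities and keeps the outcomes, as in the dual theory of \citet{Y87}. The rank-dependent utility (RDU) model of \citet{Q82} applies one of each. \citet{LSW21} study such transforms in general.

\citet{CLW25} showed that each of the two classes determines the other.\footnote{Theorem numbers and descriptions of proofs refer to the arXiv version of that paper.} A transform commutes with all utility transforms precisely when it is a probability distortion, and it commutes with all probability distortions precisely when it is a utility transform. Neither monotonicity nor continuity of the transform is assumed. The purpose of this note is to prove this duality directly.

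The harder half is the characterization of probability distortions. Its original proof rests on the theorem of \citet{FLW23} that quantiles are the only real-valued functionals commuting with all increasing continuous functions, which follows earlier axiomatizations by \citet{C07,C09}. That theorem is applied to each quantile of the output distribution. The result is a family of probability levels, each labelled ``left'' or ``right''. This family is then inverted, the inverse is corrected at its jumps, and the exceptional points are treated separately.

The proof in this note uses no quantiles. Given a risk $X$ and a threshold $x$, add one unit to every outcome above $x$. This opens a gap. One utility function closes the gap and recovers $X$, while another turns the new risk into the indicator of $\{X>x\}$. Commutation with these two functions ties the transform of $X$ to the transform of a Bernoulli distribution, and the representation follows. For the other half of the duality, we use the fact that a threshold distortion turns a distribution into the point mass at one of its quantiles.

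The closest earlier argument we know is that of \citet{A26}, who characterizes Choquet quantiles among real-valued functionals by commutation with translations and truncations, and recovers the theorem of \citet{FLW23} for bounded risks. His proof, as outlined after his Theorem 3.1, has four steps, and the last also introduces a jump in order to reach a two-valued function. That device therefore already appears in the real-valued case. Substituting his result into the original proof would leave the reassembly in place. Our contribution is to apply the gap to the distribution-valued mapping itself. The resulting inequality, \eqref{eq:key} below, replaces both the real-valued theorem and the reassembly. Reading off a distortion function from Bernoulli distributions is standard; see, e.g., \citet[Section 3]{BL26}.

Section \ref{sec:model} fixes notation. Sections \ref{sec:PD} and \ref{sec:UT} state the two halves of the duality, Section \ref{sec:RDU} treats RDU transforms, and Section \ref{sec:disc} compares the two main arguments. Theorems \ref{th:1}--\ref{th:4} are those of \citet{CLW25}, with the same numbers, and they are proved in Appendices \ref{app:1}--\ref{app:4}. The duality itself needs only Appendices \ref{app:1} and \ref{app:2}. Appendices \ref{app:sets} and \ref{app:spaces} cover other classes of functions and unbounded distributions.

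\section{The Model}\label{sec:model}

We write $\M$ for the compactly supported distributions on $\R$, and use the same letter for a distribution and its cumulative distribution function (cdf). The point mass at $x$ is $\delta_x$, and $B_p=p\delta_0+(1-p)\delta_1$ for $p\in[0,1]$. ``Increasing'' means nondecreasing, $f(x-)$ and $f(x+)$ are one-sided limits, and $t_+=\max(t,0)$.

Let $\mathcal F_U$ consist of the increasing continuous functions $u:\R\to\R$. Let $\mathcal F_D$ consist of the increasing functions $d:[0,1]\to[0,1]$ with $d(0)=0$ and $d(1)=1$; these need not be continuous from either side.

\begin{definition}
Let $F\in\M$.
\begin{enumerate}[(i)]
\item For $d\in\mathcal F_D$, the \emph{probability distortion} $T_d$ is given by $T_d(F)(x)=(d\circ F)(x+)$, $x\in\R$.
\item For an increasing $u:\R\to\R$, the \emph{utility transform} $T^u$ sends $F$ to the distribution of $u(X)$, where $X\sim F$.
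\item Two mappings $T,T':\M\to\M$ \emph{commute} if $T\circ T'=T'\circ T$.
\end{enumerate}
\end{definition}

Put $\mathcal U=\{T^u:u\in\mathcal F_U\}$ and $\mathcal D=\{T_d:d\in\mathcal F_D\}$. The left and right quantiles of $F$ are
\[
F_L^{-1}(p)=\inf\{x:F(x)\ge p\},~p\in(0,1],\qquad
F_R^{-1}(p)=\inf\{x:F(x)>p\},~p\in[0,1).
\]
We use only their textbook properties \citep[Appendix A.3]{FS16}: on $(0,1)$ both are increasing, $F_L^{-1}$ is left-continuous, $F_R^{-1}$ is right-continuous, and $F_L^{-1}(V)\sim F$ if $V$ is uniform on $(0,1)$.

The \emph{thresholds} $\ell_p=\id_{[p,1]}$, $p\in(0,1]$, and $r_p=\id_{(p,1]}$, $p\in[0,1)$, are the $\{0,1\}$-valued members of $\mathcal F_D$. The function $\ell_p\circ F$ equals $0$ to the left of $F_L^{-1}(p)$ and $1$ to its right, and likewise for $r_p\circ F$ and $F_R^{-1}(p)$. Hence
\begin{equation}\label{eq:threshold}
T_{\ell_p}(F)=\delta_{F_L^{-1}(p)}\qquad\text{and}\qquad T_{r_p}(F)=\delta_{F_R^{-1}(p)}.
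\end{equation}

\section{Probability distortions}\label{sec:PD}

We begin with the transforms that commute with every change of the outcome scale.

\begin{theorem}\label{th:1}
Let $T:\M\to\M$ be arbitrary. Then $T$ commutes with $T^u$ for all $u\in\mathcal F_U$ if and only if $T=T_d$ for some $d\in\mathcal F_D$.
\end{theorem}

The proof sets $d(p)=T(B_p)(0)$ and shows that
\begin{equation}\label{eq:key}
T(F)(x-)\le d(F(x))\le T(F)(x)\qquad\text{for all }F\in\M\text{ and }x\in\R.
\end{equation}
These inequalities force $d$ to be increasing and $T(F)$ to be the right-continuous version of $d\circ F$. In particular, the jumps of $d$ need no separate treatment.

Theorem 1 of \citet{LSW21} characterizes the distortions with right-continuous $d$. It assumes commutation only for strictly increasing surjective $u$, but adds monotonicity and lower semicontinuity of $T$. For right-continuous $d$, the second inequality in \eqref{eq:key} is an equality. In general both can be strict, and the next example shows what the gap reveals in that case.

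\begin{example}
Let $d=(\ell_{1/2}+r_{1/2})/2$ and let $F$ be uniform on $[0,1]$. Then $T_d(F)=\delta_{1/2}$, and at $x=1/2$ the three terms of \eqref{eq:key} are $0$, $1/2$ and $1$. The value $d(1/2)$ cannot be seen from $T_d(F)$. Opening a gap at $1/2$ gives the uniform distribution $K$ on $[0,1/2]\cup(3/2,2]$, and $T_d(K)=(\delta_{1/2}+\delta_{3/2})/2$. The cdf $T_d(K)$ takes the value $d(1/2)$ inside the gap.
\end{example}

The axiomatization of quantiles on $\M$ in \citet[Theorem 2]{FLW23}, on which the original proof relies, is now a consequence of Theorem \ref{th:1}.

\begin{corollary}\label{cor:quantile}
Suppose that $\rho:\M\to\R$ satisfies $\rho(T^u(F))=u(\rho(F))$ for all $F\in\M$ and $u\in\mathcal F_U$. Then $\rho$ is a left or right quantile at a fixed level.
\end{corollary}

Indeed, the mapping $F\mapsto\delta_{\rho(F)}$ commutes with every $T^u$, so it equals some $T_d$. Since $d(p)=T_d(B_p)(0)\in\{0,1\}$ for all $p$, the function $d$ is a threshold, and \eqref{eq:threshold} applies.

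\section{Utility transforms}\label{sec:UT}

The second half of the duality exchanges the roles of the two classes.

\begin{theorem}\label{th:2}
Let $T:\M\to\M$ be arbitrary. Then $T$ commutes with $T_d$ for all $d\in\mathcal F_D$ if and only if $T=T^u$ for some $u\in\mathcal F_U$.
\end{theorem}

Here $u$ is read off from $T(\delta_x)=\delta_{u(x)}$. By \eqref{eq:threshold}, commutation with the thresholds says that each quantile of $T(F)$ is $u$ applied to the corresponding quantile of $F$. Left quantiles make $u$ left-continuous, and right quantiles make it right-continuous.

The identity for left quantiles also appears in the proof of \citet{CLW25}, who use the thresholds $r_p$ to exclude jumps of $u$. They reach the identity by writing $F$ as a distorted uniform distribution on $[-n,n]$, constructing a function for each $n$, and checking that these functions agree. Starting from point masses removes that construction.

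\section{RDU transforms}\label{sec:RDU}

An RDU transform is a composition $T_d\circ T^u$. Such transforms are characterized by a weaker form of commutation, together with monotonicity.

\begin{definition}
A mapping $T:\M\to\M$ \emph{commutes with a set} $\mathcal T$ of mappings if $\{S\circ T:S\in\mathcal T\}=\{T\circ S:S\in\mathcal T\}$. It is \emph{monotone} if the pointwise inequality $F\ge G$ between cdfs implies $T(F)\ge T(G)$.
\end{definition}

\begin{theorem}\label{th:3}
A monotone $T:\M\to\M$ commutes with the set $\mathcal U$ if and only if $T=T_d\circ T^h$ for some $d\in\mathcal F_D$ and some strictly increasing surjective $h\in\mathcal F_U$.
\end{theorem}

For the dual statement, let $\mathcal F_U^L$ consist of the increasing left-continuous functions on $\R$, and let $\mathcal F_D^R$ consist of the right-continuous members of $\mathcal F_D$. Write $\mathcal U^L$ and $\mathcal D^R$ for the corresponding sets of transforms.

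\begin{theorem}\label{th:4}
A monotone $T:\M\to\M$ commutes with the set $\mathcal D^R$ if and only if $T=T_g\circ T^u$ for some $u\in\mathcal F_U^L$ and some strictly increasing continuous $g\in\mathcal F_D$.
\end{theorem}

For both theorems we keep the strategy of \citet{CLW25}: find the invertible factor, remove it, and apply the duality. Showing at the outset that $T$ sends point masses to point masses shortens both arguments. In Theorem \ref{th:3}, it removes the need for an auxiliary characterization of real-valued functionals.

\section{Discussions}\label{sec:disc}

The proofs of Theorems \ref{th:1} and \ref{th:2} follow one plan. A two-valued function reduces an arbitrary distribution to a very simple one, and commutation transfers the behavior of $T$ on the simple distribution back to the original. The threshold $\ell_p$ reduces $F$ to the point mass at $F_L^{-1}(p)$. Dually, the indicator $\id_{(x,\infty)}$ reduces $F$ to $B_{F(x)}$.

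The one asymmetry is that thresholds belong to $\mathcal F_D$, whereas these indicators do not belong to $\mathcal F_U$. When they are admitted, the identity $T(F)=d\circ F$ takes one line (Appendix \ref{app:sets}). The gap allows a continuous function to act as an indicator. Closing the gap again turns the identity into the pair of inequalities \eqref{eq:key}, which leaves exactly the room needed for distortion functions that are not right-continuous.

\appendix

\section{Proof of Theorem \ref{th:1}}\label{app:1}

Both directions use the following description of a right-continuous version.

\begin{lemma}\label{lem:version}
Let $G$ be a cdf and let $f:\R\to\R$. Then $G(x-)\le f(x)\le G(x)$ for all $x$ if and only if $f$ is increasing and $G(x)=f(x+)$ for all $x$.
\end{lemma}

\begin{proof}
The inequalities give $f(x)\le G(x)\le f(y)\le G(y)$ for $x<y$; let $y\downarrow x$. Conversely, $G(y)=f(y+)\le f(x)\le f(x+)=G(x)$ for $y<x$; let $y\uparrow x$.
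\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
\emph{The ``only if'' part.} Define $d(p)=T(B_p)(0)$ for $p\in[0,1]$. Fix $F\in\M$ and $x\in\R$. Take $X\sim F$, and let $K\in\M$ be the distribution of
\[
Y=X+\id_{\{X>x\}}.
\]
The functions
\[
u(t)=\min(t,x)+(t-x-1)_+\qquad\text{and}\qquad v(t)=\min\bigl((t-x)_+,1\bigr)
\]
belong to $\mathcal F_U$, and $u(Y)=X$ and $v(Y)=\id_{\{X>x\}}$. Thus $T^u(K)=F$ and $T^v(K)=B_{F(x)}$. Let $Z\sim T(K)$. By commutation, $u(Z)\sim T(F)$ and $v(Z)\sim T(B_{F(x)})$, so
\begin{align*}
T(F)(x-)&=\p(u(Z)<x)=\p(Z<x),\\
d(F(x))&=\p(v(Z)\le 0)=\p(Z\le x),\\
T(F)(x)&=\p(u(Z)\le x)=\p(Z\le x+1).
\end{align*}
The three probabilities on the right are in increasing order, which proves \eqref{eq:key}. By Lemma \ref{lem:version}, $d\circ F$ is increasing and $T(F)(x)=(d\circ F)(x+)$ for all $F$ and $x$. Taking $F$ uniform on $[0,1]$ shows that $d$ is increasing, and letting $x\to\pm\infty$ gives $d(0)=0$ and $d(1)=1$. Hence $d\in\mathcal F_D$ and $T=T_d$.

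\emph{The ``if'' part.} Let $d\in\mathcal F_D$, $u\in\mathcal F_U$, $F\in\M$ and $G=T_d(F)$. By Lemma \ref{lem:version}, the identity $T^u(G)=T_d(T^u(F))$ follows once we show that
\[
T^u(G)(y-)\le d\bigl(T^u(F)(y)\bigr)\le T^u(G)(y)\qquad\text{for all }y\in\R.
\]
If $\{u\le y\}$ is empty or all of $\R$, the last two terms are equal and the claim is clear. Otherwise, by continuity, $\{u\le y\}=(-\infty,b]$ with $u(b)=y$. Then $\{u<y\}\subseteq(-\infty,b)$ and $T^u(F)(y)=F(b)$, and Lemma \ref{lem:version} gives
\[
T^u(G)(y-)\le G(b-)\le d(F(b))\le G(b)=T^u(G)(y).\qedhere
\]
\end{proof}

\begin{remark}
The ``only if'' part needs commutation only with translations and with the truncations $t\mapsto\min(t,c)$ and $t\mapsto\max(t,c)$. The function $v$ is a composition of these, and $u$ can be avoided as follows. Let $W\sim T(F)$. Since $\min(X,x)=\min(Y,x)$ and $\max(X,x)+1=\max(Y,x+1)$, commutation shows that the same identities hold in distribution with $(W,Z)$ in place of $(X,Y)$. Hence $\p(W<x)=\p(Z<x)$ and $\p(W\le x)=\p(Z\le x+1)$, which is all that $u$ was used for. This is a distribution-valued counterpart of \citet[Theorem 3.1]{A26}.
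\end{remark}

\section{Proof of Theorem \ref{th:2}}\label{app:2}

\begin{proof}[Proof of Theorem \ref{th:2}]
The ``if'' part is the commutation of $T_d$ and $T^u$ proved above. We prove the ``only if'' part in two steps.

\emph{Step 1: if $T$ commutes with $T_{\ell_p}$ for all $p\in(0,1)$, then $T=T^u$ with $u\in\mathcal F_U^L$.} By \eqref{eq:threshold},
\[
T(\delta_x)=T(T_{\ell_{1/2}}(\delta_x))=T_{\ell_{1/2}}(T(\delta_x))
\]
is a point mass, say $\delta_{u(x)}$. By \eqref{eq:threshold} again, the identity $T_{\ell_p}(T(F))=T(T_{\ell_p}(F))$ reads
\begin{equation}\label{eq:left}
(T(F))_L^{-1}(p)=u\bigl(F_L^{-1}(p)\bigr),\qquad F\in\M,~p\in(0,1).
\end{equation}
For $F$ uniform on $[a,b]$, this says that $p\mapsto u(a+(b-a)p)$ is a left quantile function. As $a<b$ are arbitrary, $u$ is increasing and left-continuous. Substituting a uniform random variable for $p$ in \eqref{eq:left} gives $T(F)=T^u(F)$ for all $F\in\M$.

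\emph{Step 2: $u$ is right-continuous.} In the same way, commutation with $T_{r_p}$ gives $(T(F))_R^{-1}(p)=u(F_R^{-1}(p))$. So $p\mapsto u(a+(b-a)p)$ is also a right quantile function, and $u\in\mathcal F_U$.
\end{proof}

\section{Proof of Theorem \ref{th:3}}\label{app:3}

\begin{proof}[Proof of Theorem \ref{th:3}]
\emph{The ``if'' part.} By Theorem \ref{th:1}, $T\circ T^u=T^{h\circ u\circ h^{-1}}\circ T$ for $u\in\mathcal F_U$, and $u\mapsto h\circ u\circ h^{-1}$ is a bijection of $\mathcal F_U$.

\emph{The ``only if'' part.} For a constant $c$, the transform $T^c\in\mathcal U$ sends every distribution to $\delta_c$. Choosing $w\in\mathcal F_U$ with $T\circ T^w=T^c\circ T$ gives $T(\delta_{w(0)})=\delta_c$. Thus every point mass is the image of a point mass. Fix $a$ with $T(\delta_a)=\delta_0$. For $x\in\R$, choose $\psi\in\mathcal F_U$ with $T\circ T^x=T^\psi\circ T$ and evaluate at $\delta_a$ to get $T(\delta_x)=\delta_{\psi(0)}$. Therefore $T(\delta_x)=\delta_{h(x)}$ for a surjective $h:\R\to\R$. By monotonicity $h$ is increasing, and being surjective it is continuous.

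For each $u\in\mathcal F_U$ there is $\psi\in\mathcal F_U$ with $T\circ T^u=T^\psi\circ T$, and evaluation at point masses gives $h\circ u=\psi\circ h$. If $h(s)=h(t)$ for some $s<t$, then $h(u(s))=h(u(t))$ for all $u\in\mathcal F_U$. This would make $h$ constant, so $h$ is strictly increasing and $\psi=h\circ u\circ h^{-1}$. Consequently $T^{h^{-1}}\circ T$ commutes with every $T^u$. By Theorem \ref{th:1} it equals some $T_d$, and $T=T^h\circ T_d=T_d\circ T^h$.
\end{proof}

\section{Proof of Theorem \ref{th:4}}\label{app:4}

For $d\in\mathcal F_D^R$ we have $T_d(F)=d\circ F$, so $T_d\circ T_e=T_{d\circ e}$ for $d,e\in\mathcal F_D^R$. For $u\in\mathcal F_U^L$, each set $\{u\le y\}$ is $\emptyset$, $\R$ or a half-line $(-\infty,b]$. In the last case $T^u(F)(y)=F(b)$ for every $F$, and in the other two it is identically $0$ or $1$. It follows that
\begin{equation}\label{eq:LR}
T_d\circ T^u=T^u\circ T_d\qquad\text{for all }d\in\mathcal F_D^R\text{ and }u\in\mathcal F_U^L.
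\end{equation}

\begin{proof}[Proof of Theorem \ref{th:4}]
\emph{The ``if'' part.} By \eqref{eq:LR}, $T\circ T_d=T_{g\circ d\circ g^{-1}}\circ T$ for $d\in\mathcal F_D^R$, and $d\mapsto g\circ d\circ g^{-1}$ is a bijection of $\mathcal F_D^R$.

\emph{The ``only if'' part.} Call $d,e\in\mathcal F_D^R$ \emph{matched} if $T\circ T_d=T_e\circ T$. By assumption, every $d$ has a matching $e$ and every $e$ has a matching $d$. Every distortion fixes the point masses, so taking $e=\ell_{1/2}$ shows that $T(\delta_x)=T_{\ell_{1/2}}(T(\delta_x))$ is a point mass, say $\delta_{w(x)}$. By monotonicity, $w$ is increasing. If $w$ is a constant $c$, then $T=T^c$, because every cdf in $\M$ lies between the cdfs of two point masses. In this case the identity serves as $g$.

Otherwise, fix $y<z$ with $w(y)<w(z)$, and set $C_p=p\delta_y+(1-p)\delta_z$ and $g(p)=T(C_p)(w(y))$. Then $g(0)=0$, $g(1)=1$, and $g$ is increasing by monotonicity. Since $T_d(C_p)=C_{d(p)}$, matched functions satisfy
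\[
g\circ d=e\circ g.
\]
If $g$ were not strictly increasing, there would be $0<p<q<1$ with $g(p)=g(q)$, and $d=\ell_q$ would give $0=e(g(p))=e(g(q))=1$. So $g$ is strictly increasing, and $g(1/2)\in(0,1)$. As $e$ varies, $e(g(1/2))=g(d(1/2))$ takes every value in $[0,1]$. Hence $g$ is surjective, and therefore continuous.

Now $e=g\circ d\circ g^{-1}$ for matched $d$ and $e$, so $T_{g^{-1}}\circ T$ commutes with every element of $\mathcal D^R$. By Step 1 of Appendix \ref{app:2}, it equals $T^u$ for some $u\in\mathcal F_U^L$. Thus $T=T_g\circ T^u$.
\end{proof}

\section{General sets of utility and distortion functions}\label{app:sets}

\citet{CLW25} also obtain a duality between $\mathcal U^L$ and $\mathcal D^R$. It needs no gap.

\begin{proposition}
Let $T:\M\to\M$.
\begin{enumerate}[(i)]
\item $T$ commutes with every member of $\mathcal U^L$ if and only if $T\in\mathcal D^R$.
\item $T$ commutes with every member of $\mathcal D^R$ if and only if $T\in\mathcal U^L$.
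\end{enumerate}
\end{proposition}

\begin{proof}
Both ``if'' parts are \eqref{eq:LR}, and the ``only if'' part of (ii) follows from Step 1 of Appendix \ref{app:2}. For (i), put $d(p)=T(B_p)(0)$ and take $v=\id_{(x,\infty)}\in\mathcal F_U^L$. Then
\[
T(F)(x)=T^v(T(F))(0)=T(T^v(F))(0)=d(F(x)).
\]
For $F$ uniform on $[0,1]$, the fact that $d\circ F$ is a cdf gives $d\in\mathcal F_D^R$.
\end{proof}

\section{General spaces of distributions}\label{app:spaces}

Let $\M_0$ consist of all distributions on $\R$. Let $\widehat{\mathcal D}$ consist of the transforms $T_d$ with $d\in\mathcal F_D$, $d(0+)=0$ and $d(1-)=1$; these map $\M_0$ into itself. The following version of the duality is also due to \citet{CLW25}.

\begin{proposition}
Let $T:\M_0\to\M_0$.
\begin{enumerate}[(i)]
\item $T$ commutes with every member of $\mathcal U$ if and only if $T\in\widehat{\mathcal D}$.
\item $T$ commutes with every member of $\widehat{\mathcal D}$ if and only if $T\in\mathcal U$.
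\end{enumerate}
\end{proposition}

\begin{proof}
The arguments in Appendices \ref{app:1} and \ref{app:2} do not use compactness of supports, so they apply on $\M_0$. For (i), it remains to take $F$ standard normal in \eqref{eq:key} and let $x\to\pm\infty$, which gives $d(0+)=0$ and $d(1-)=1$. For (ii), note that $T_{\ell_p}$ and $T_{r_p}$ belong to $\widehat{\mathcal D}$ for $p\in(0,1)$.
\end{proof}

\end{document}
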